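# The étale Brauer–Manin obstruction to strong approximation on homogeneous spaces over global function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeio proved that over a number field, under a non-compactness hypothesis and the finiteness of a Tate–Shafarevich group, the étale Brauer–Manin obstruction explains every failure of strong approximation on a homogeneous space. We extend this to global fields of positive characteristic, for all smooth connected groups and all smooth stabilizers. Nothing is assumed to be affine or reductive, the stabilizers may be disconnected, and the characteristic is arbitrary. For a large class of groups we also describe the closure of the rational points by Brauer classes that vanish at the removed places. Finally, we show that the theorem becomes false if either the smoothness of the stabilizers or the non-compactness hypothesis is dropped.

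## 1. Introduction

Take a system of polynomial equations over $\mathbb F_p[t]$, and a solution modulo some polynomial. Does it come from a solution in $\mathbb F_p[t]$? For the equation $\det=1$ it always does. For $xy=1$ it usually does not, because there are few units.

More generally, let $X$ be a variety over a global field $K$ and let $S$ be a finite set of places. Strong approximation asks which points of the adelic space $X(\mathbb A^S)$, with the $S$-components omitted, are limits of rational points.

For homogeneous spaces over number fields the answer is known. After work of Colliot-Thélène–Xu [CTX] and Harari [Ha], Borovoi and Demarche [BD] showed that the Brauer–Manin obstruction suffices when the stabilizers are connected. Demeio [De, Theorem 1.1] showed that the étale Brauer–Manin obstruction suffices for arbitrary stabilizers. Balestrieri [Ba] independently treated linear groups in the presence of a rational point.

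Over function fields the known results cover special classes:

- Demarche and Harari [DH] treat reductive groups with connected reductive stabilizers.
- Rosengarten [Ro2] treats quotients $G/H$, where $G$ already satisfies strong approximation and has trivial Tate–Shafarevich set, and $H$ is smooth, connected, and commutative or pseudo-reductive.
- Đonlagić treats commutative affine groups in [Đo1]. In [Đo2] he develops a theory of pseudo-reductive bands and applies it to the existence of rational points.
- González-Avilés and Tan [GT] treat abelian varieties.
- Harari and Voloch [HV] show that the Brauer–Manin set of an affine variety consists of its rational points.

We remove these restrictions. The notation is explained in Sections 2 and 3.

**Theorem 1.1.** *Let $K$ be a global field of characteristic $p>0$, and let $G$ be a smooth connected algebraic $K$-group with $Ш(K,G^{ab})$ finite. Let $S$ be a non-empty finite set of places such that $G^{sc}(K)$ is dense in $G^{sc}(\mathbb A^S)$. Let $X$ be a homogeneous space under $G$ with smooth geometric stabilizers. Then $X(K)$ is dense in the projection of $X(\mathbb A)^{\text{ét},\mathrm{Br}}$ to $X(\mathbb A^S)$. If the stabilizers are connected, it is dense in the projection of $X(\mathbb A)^{\mathrm{Br}}$.*

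The proof also covers many non-smooth stabilizers, and all stabilizers when $G$ is solvable (Definition 4.1).

The main new difficulty comes from non-split unipotent groups, which have no arithmetic duality when they are not commutative. We deal with them by fibring $X$ over a homogeneous space $Y$ of a unipotent group. By the Harari–Voloch theorem, an unobstructed adelic point lies over a rational point of $Y$. The Brauer classes needed on that fibre extend to $X$ because $H^3(Y,\mathbb G_m)=0$. One descent under a commutative group then leaves stabilizers that cause no obstruction outside $S$. The reduction to connected stabilizers follows Demeio's strategy.

The next theorem corresponds to [De, §6]. For connected stabilizers it uses only Brauer classes that vanish at $S$, so it has content for affine $X$ too.

**Theorem 1.2.** *In the setting of Theorem 1.1, let $R$ be the largest split unipotent normal subgroup of $G$. Assume that $G/R$ has no non-trivial unipotent quotient. Then $X(K)$ is dense in $X(\mathbb A^S)^{\text{ét},\mathrm{Br}^S}$. If the stabilizers are connected, the closure of $X(K)$ in $X(\mathbb A^S)$ equals $X(\mathbb A^S)^{\mathrm{Br}^S}$.*

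The extra assumption holds if $G$ is reductive, perfect, semi-abelian, or defined over the field of constants.

One might hope that Theorem 1.1 holds for all stabilizers, at least if infinitesimal torsors are added to the obstruction. In view of [HV], one might also hope to drop the hypothesis on $G^{sc}$. Both statements are false.

**Theorem 1.3.** *Let $K$ be any global function field and $S$ any non-empty finite set of places.*

1. *There is a homogeneous space $X$ of some $\mathrm{SL}_m$, with connected non-smooth stabilizers, such that $X(K)$ is not dense in the projection of $X(\mathbb A)^{\mathrm{fin},\mathrm{Br}}$ to $X(\mathbb A^S)$.*
2. *There is a homogeneous space $X$ of a simply connected semisimple group, with smooth connected stabilizers, such that $X(K)$ is not dense in the projection of $X(\mathbb A)^{\text{ét},\mathrm{Br}}$ to $X(\mathbb A^S)$.*

These examples have rational points. We do not decide whether the étale Brauer–Manin obstruction controls the Hasse principle for all non-smooth stabilizers.

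### 1.1 Structure of the paper

Sections 2 and 3 contain the notation and the results that we quote. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6 respectively. Appendix A proves a lemma on central extensions that is used in Section 4.

## 2. Notation

Throughout, $K$ is a global field of characteristic $p>0$, with separable and algebraic closures $K^s\subset\bar K$ and adele ring $\mathbb A$. The set $S$ is finite and non-empty, and $\mathbb A=K_S\times\mathbb A^S$.

An algebraic group is a group scheme of finite type over a field. Subgroups, kernels and quotients are scheme-theoretic. Cohomology, torsors and gerbes refer to the fppf topology. We write $\mathcal DH$ for the derived subgroup of $H$, and call $H$ *perfect* if $\mathcal DH=H$. A unipotent group is *split* if it is an iterated extension of copies of $\mathbb G_a$.

For a commutative group $M$ we put $\widehat M=\mathcal Hom(M,\mathbb G_m)$. The subscript "pro" denotes profinite completion, and $(-)^*=\mathrm{Hom}(-,\mathbb Q/\mathbb Z)$.

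A *homogeneous space* under a smooth connected group $G$ is a $G$-variety $X$ with $X_{\bar K}\cong G_{\bar K}/H$. We call $H$ the *geometric stabilizer*. Such an $X$ is smooth, geometrically integral and quasi-projective.

We attach the following groups to $G$ (see [Br] for the first two):

- $G^{ant}$ is the smallest normal subgroup with affine quotient. It is central and, in characteristic $p$, semi-abelian.
- $G^{ab}$ is the largest abelian variety quotient. The kernel of $G\to G^{ab}$ is affine.
- $G^{sc}$ is the group $P^{sc}$ of Theorem 3.4, where $P$ is the largest pseudo-reductive quotient of $G/G^{ant}$. For reductive $G$ it is the simply connected cover of $\mathcal DG$.

A *crossed module* is a homomorphism $\rho:L\to G$ together with an action of $G$ on $L$ such that $\rho({}^gl)=g\rho(l)g^{-1}$ and ${}^{\rho(l)}l'=ll'l^{-1}$. Its kernel is central and its image is normal.

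## 3. Reminders

Let $X(\mathbb A)^{\mathrm{Br}}$ be the set of adelic points orthogonal to $\mathrm{Br}\,X=H^2(X,\mathbb G_m)$. Put
$$X(\mathbb A)^{\text{ét},\mathrm{Br}}=\bigcap_{f:Z\to X}\ \bigcup_{\sigma\in H^1(K,F)}f^\sigma\big(Z^\sigma(\mathbb A)^{\mathrm{Br}}\big),$$
where $f$ runs over the torsors under finite étale $K$-groups $F$. Allowing all finite group schemes $F$ gives a subset, denoted $X(\mathbb A)^{\mathrm{fin},\mathrm{Br}}$.

As in [De], put $\mathrm{Br}^SX=\ker(\mathrm{Br}\,X\to\prod_{v\in S}\mathrm{Br}\,X_{K_v})$. The closed set $X(\mathbb A^S)^{\mathrm{Br}^S}$ consists of the points orthogonal to $\mathrm{Br}^SX$ if $X(K_S)\neq\emptyset$, and is empty otherwise. Using these sets in the formula above defines $X(\mathbb A^S)^{\text{ét},\mathrm{Br}^S}$. All the sets just defined contain $X(K)$.

A smooth morphism of varieties with geometrically integral fibres is surjective on integral points at almost all places, and open on adelic points [Co2, Theorem 4.5]. We use this without comment.

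**Lemma 3.1** (Harari–Voloch [HV]). *If $Y$ is an affine $K$-variety, then $Y(\mathbb A)^{\mathrm{Br}}=Y(K)$.*

*Proof.* Let $y\in Y(\mathbb A)^{\mathrm{Br}}$, let $f$ be a regular function, and fix $t\in K\setminus K^p$. For $a\in K$, orthogonality to the Artin–Schreier algebra $[af,t)$ gives $\sum_v\mathrm{Tr}\,\mathrm{res}_v(af(y_v)\,dt/t)=0$. Since $K$ is its own annihilator in $\mathbb A$, we get $f(y)\in K$. ∎

### 3.1 Reminders on duality

**Theorem 3.2** (Rosengarten [Ro1]). *Let $M$ be a commutative affine algebraic $K$-group.*

1. *Over a local function field $F\supset K$, the cup product gives perfect pairings on $M(F)_{\rm pro}\times H^2(F,\widehat M)$, on $H^1(F,M)\times H^1(F,\widehat M)$, and on $H^2(F,M)\times\widehat M(F)_{\rm pro}$.*
2. *The group $H^1(\mathbb A,M)$ injects into $\prod_vH^1(K_v,M)$. Also $H^2(\mathbb A,M)=\bigoplus_vH^2(K_v,M)$ and $H^3(K,M)=0$.*
3. *For $i=1,2$ there are perfect pairings of finite groups on $Ш^i(K,M)\times Ш^{3-i}(K,\widehat M)$, functorial in $M$.*
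4. *The following sequences are exact:*
$$M(K)_{\rm pro}\to M(\mathbb A)_{\rm pro}\to H^2(K,\widehat M)^*,$$
$$H^1(K,M)\to H^1(\mathbb A,M)\to H^1(K,\widehat M)^*\to Ш^1(K,\widehat M)^*,$$
$$H^2(K,M)\to H^2(\mathbb A,M)\to\widehat M(K)^*.$$

Since $\widehat M(K)$ injects into $\widehat M(K_v)$ for $v\in S$, it follows that
$$H^2(K,M)\to\bigoplus_{v\notin S}H^2(K_v,M)\quad\text{is surjective.}\tag{3.1}$$

There is a functorial injection $H^1(K,\widehat M)\to\mathrm{Ext}^1(M,\mathbb G_m)$. Up to sign, the cup product with a class is the connecting map of the corresponding extension.

Over a finite extension $K'$, the group $M$ embeds in a product of copies of $\mathbb G_m$ and of truncated Witt groups [DG, IV.3 and V.1]. If $M$ is unipotent, we use only Witt groups. Let $M^+\supset M$ be the Weil restriction to $K$ of this product, and put $M^-=M^+/M$. Since $H^1(\mathbb A,M^+)=0$, the group $H^1(\mathbb A,M)$ is a quotient of $M^-(\mathbb A)$. We give it the quotient topology, and do the same for $\mathbb A^S$. The next proof uses a standard device of Borovoi.

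**Lemma 3.3.**

1. *Let $X'\to X$ be an $M$-torsor, with $X'$ and $X$ smooth and geometrically integral. Then the map $X(\mathbb A^S)\to H^1(\mathbb A^S,M)$, $x\mapsto[X'_x]$, is open.*
2. *If $M$ is unipotent, then $H^2(K,M)=0$, and $H^1(K,M)$ has dense image in $H^1(\mathbb A^S,M)$.*

*Proof.* (1) The variety $X^+=(X'\times M^+)/M$ is an $M^+$-torsor over $X$, so $X^+(\mathbb A^S)\to X(\mathbb A^S)$ is surjective. The projection $X^+\to M^-$ is fppf-locally a product with $X'$, so it is open on adelic points. Up to sign it induces the map in the statement.

(2) Both $M^+$ and $M^-$ are split unipotent. Hence $H^1(K,M^-)=H^2(K,M^+)=0$, and $M^-(K)$ is dense in $M^-(\mathbb A^S)$. ∎

### 3.2 Reminders on pseudo-reductive groups

**Theorem 3.4** (Conrad–Gabber–Prasad). *Let $P$ be a pseudo-reductive group over $K$ or $K^s$.*

1. *There is a crossed module $P^{sc}\to P$ with image $\mathcal DP$. The group $P^{sc}$ is perfect and pseudo-reductive, and its largest reductive quotient over $\bar K$ is simply connected.*
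2. *There is a surjection $P^{sc}\to P^\flat$ onto a simply connected semisimple group that is bijective on $K^s$-points. If $P$ is defined over $K$, this map is also bijective on points over separable algebraic extensions of any $K_v$, and is a homeomorphism on adelic points.*

*Both constructions are functorial for isomorphisms and commute with separable algebraic extension.*

See [CGP, §§7.3, 9.9, 10.1, 10.2], [Co1, Theorems 2.3.6 and 2.3.8] and [CP, Theorem 5.1.3]. In these references the target in (2) is a Weil restriction of simply connected semisimple groups along possibly inseparable extensions. A purely inseparable step $k'/k$ of degree $q$ satisfies $k=k'^q$. Composing with the $q$-th power map removes that step and does not change the groups of points above.

We use three classical facts on simply connected semisimple groups.

- Their $H^1$ is trivial over $K$ [Hd] and over each $K_v$ [BT]. The same therefore holds for $P^{sc}$.
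- They satisfy strong approximation outside $S$ exactly when each $K$-simple factor is non-compact over $K_S$ [Pr].
- A gerbe over $K$ whose geometric automorphism group is simply connected semisimple has a $K$-point ([Dou, Ch. VIII]; see also the proof of [DH, Theorem 2.5]).

## 4. Sufficiency of the étale Brauer–Manin obstruction

We prove Theorems 1.1 and 1.2 for the following class of stabilizers.

**Definition 4.1.** A subgroup $H\subset G_{\bar K}$ is *admissible* if $H^0=H'B$, where $H'$ is a smooth connected perfect normal subgroup of $H^0$, and $B$ is contained in a smooth connected solvable subgroup of $G_{\bar K}$.

Smooth subgroups are admissible. Indeed, take for $H'$ the last term of the derived series of $H^0$, and for $B$ the product of $(H^0)^{ant}$ with a Borel subgroup of the affine part of $H^0$. If $G$ is solvable, every subgroup is admissible.

**Remark 4.2.** Demeio's theorem also identifies the étale Brauer–Manin set in the full adelic space. For simply connected semisimple $G$, its literal analogue would say that this set is the closure of $G(K_S)\cdot X(K)$. That is false for $X=G=\mathrm{SL}_2$: the closure is $X(\mathbb A)$, while the obstruction set is $X(K)$ by Lemma 3.1. This is why our statements are in $X(\mathbb A^S)$.

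**Remark 4.3.** The hypothesis on $G^{sc}$ holds with $S=\{v\}$ for infinitely many $v$. So, without that hypothesis, $X(K)$ is dense in $X(\mathbb A)^{\text{ét},\mathrm{Br}}$ for the product topology. In particular, $X$ has a rational point whenever this set is non-empty.

### 4.1 Preliminaries for the proof of Theorem 1.1

In this section and the next, $G^{sc}(K)$ is assumed to be dense in $G^{sc}(\mathbb A^S)$. Let $R$ be the largest split unipotent normal subgroup of $G$.

**Proposition 4.4.** *There are a smooth connected affine group $N$, a semi-abelian variety $E$ and, for each $n\ge1$, an extension $1\to N\to L_n\to E\to1$ with a crossed module $\rho_n:L_n\to G$, such that:*

- *(a) $H^1(K,N)=1$, and $N(K)$ is dense in $N(\mathbb A^S)$. The abelian variety $A=E^{ab}$ is isogenous to $G^{ab}$.*
- *(b) The kernel of $\rho_n$ is affine. Its image is independent of $n$ and contains $R$, and $G/\rho_n(L_n)$ is unipotent. The group $G$ preserves $N$ and acts trivially on $E$.*
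- *(c) For $d\mid n$, the map $\rho_n$ factors through a homomorphism $L_n\to L_d$ that is the identity on $N$ and multiplication by $n/d$ on $E$.*
- *(d) Let $\mathcal B\subset G_{\bar K}$ be smooth, connected and solvable. Then $\rho_n^{-1}(\mathcal B)$ has a $\mathcal B$-stable unipotent normal subgroup $V$ such that $\mathcal B$ acts trivially on $\rho_n^{-1}(\mathcal B)/V$.*

*Proof.* Put $G_0=G/R$. By Galois descent and [CGP, Theorem B.3.4], it has no non-trivial split unipotent normal subgroup over $K^s$.

Let $P$ be the largest pseudo-reductive quotient of $G/G^{ant}$, and let $Q\subset G_0$ be the preimage of the maximal central torus of $P$. This subgroup is smooth, connected, solvable and normal. Let $Q'$ be its largest smooth connected affine subgroup. Then $Q'$ is normal in $G_0$, and it contains $[G_0,Q]$ because $\mathcal DG_0$ is affine.

*Every torus of $G_0$ centralizes $Q$.* We work over $K^s$. The split unipotent subgroups of the solvable group $Q'$ generate a unipotent group. This group is split by [CGP, Theorem B.3.4] and normal in $G_0$, hence trivial. For a cocharacter $\lambda$ of $G_0$, the subgroups $U_{Q'}(\pm\lambda)$ are split [CGP, Proposition 2.1.10], hence trivial. Thus $\lambda$ centralizes $Q'$. It also centralizes $Q/Q'$. It therefore acts trivially on $\mathrm{Lie}\,Q$, and so on $Q$.

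*The group $E$.* By the previous step $Q$ has a unique maximal torus $T_0$. It is normal, hence central, in $G_0$. Put $E=T_0\,G_0^{ant}$. This is a central semi-abelian subgroup, and $E\to G^{ab}$ is surjective with affine kernel.

The torus $T_0$ stays maximal in $Q_{\bar K}$ [CGP, Lemma C.4.4], and $Q_{\bar K}$ is generated by its affine part and $G_0^{ant}$. So $Q/E$ is unipotent.

*The group $N_0$.* Let $N_0$ be the last term of the derived series of the smooth connected group $G_0\times_PP^{sc}$. It is affine and perfect, and the projection $\pi:N_0\to G_0$ is a crossed module. The other projection $N_0\to G^{sc}$ is surjective with kernel inside $Q$. This kernel is central, because $N_0$ is generated by tori [CGP, Proposition A.2.11]. By Lemma A.1, $H^1(K,N_0)=1$ and $N_0(K)$ is dense in $N_0(\mathbb A^S)$.

The group $E$ acts trivially on $\mathcal DP$, hence on its perfect central extension $P^{sc}$, hence on $N_0$. By [CGP, Lemma 1.2.5] the group $G_0/\pi(N_0)Q$ is unipotent. Therefore so is $G_0/\pi(N_0)E$.

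*The groups $L_n$.* Put
$$L_n=\{(a,e,g)\in N_0\times E\times G:\ \pi(a)e^n=g\bmod R\},\qquad\rho_n(a,e,g)=g.$$
Let $N$ be the subgroup where $e=1$. It is an extension of $N_0$ by $R$, and as a variety it is $N_0\times R$. This gives (a). Assertions (b) and (c) follow from the construction.

For (d), note that $\mathcal B$ acts on $N_{0,\bar K}$ through an affine quotient. It therefore stabilizes a Borel subgroup $B_0$. Let $U_0$ be the unipotent radical of $B_0$. If $(a,e,g)$ is a point of $\rho_n^{-1}(\mathcal B)$, then $a$ acts on $N_0$ as $g$ does. So $a$ normalizes $B_0$, and hence lies in $B_0$. Let $V$ be the kernel of $\rho_n^{-1}(\mathcal B)\to(B_0/U_0)\times E$. It is unipotent. The connected group $\mathcal B$ acts trivially on the torus $B_0/U_0$ and on $E$. ∎

**Construction 4.5.** Let $X$ be a homogeneous space under $G$ with affine geometric stabilizer $H$. Let $\rho:L\to G$ be a crossed module with $L$ smooth and connected and with affine kernel. Put
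$$Y=\rho(L)\backslash X,\qquad H_1=\rho^{-1}(H),\qquad H_2=[H,H_1].$$
Here $H_2$ is the subgroup of $H_1$ generated by the morphism $(h,l)\mapsto{}^hl\,l^{-1}$. It contains $\mathcal DH_1$.

Let $I\to X$ be the scheme of stabilizers of the $L$-action. It is a $G$-equivariant group scheme. Over any $\bar K$-algebra, a $G$-invariant homomorphism from $I$ to a separated group scheme pulled back from the base is the same as an $H$-invariant homomorphism from $H_1$. There is a universal one, with target $H_1/H_2$. By descent we get a commutative affine $K$-group $M$ with $M_{\bar K}=H_1/H_2$, and a $G$-invariant homomorphism $\tau:I\to M_X$.

For a $Y$-scheme $T$, let $\mathcal M(T)$ be the groupoid of $L$-equivariant $M$-torsors $X'\to X\times_YT$ on which the stabilizers act through $\tau$.

For $x\in X(T)$, the orbit map $L_T\to X\times_YT$ is an $I_x$-torsor. So $X'\mapsto X'_x$ is an equivalence between $\mathcal M(T)$ and the groupoid of $M$-torsors over $T$. Thus $\mathcal M$ is an $M$-gerbe over $Y$. Sending $x$ to the object with trivialized fibre at $x$ defines a morphism $X\to\mathcal M$.

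An object of $\mathcal M$ over $y\in Y(K)$ is a homogeneous space under $L$ with geometric stabilizer conjugate under $G(\bar K)$ to $H_2$.

**Lemma 4.6.** *Suppose that $H$ is connected and that $G/\rho(L)$ is unipotent. Then $Y$ is affine and $H^3(Y,\mathbb G_m)=0$.*

*Proof.* We have $Y_{\bar K}=U/U'$, with $U$ smooth, connected and unipotent, and $U'$ connected. The variety $U/U'_{\rm red}$ is an affine space, and it maps to $Y_{\bar K}$ by a finite universal homeomorphism. Hence $Y$ is affine. For primes $\ell\ne p$ we also get $H^3(Y,\mu_\ell)=H^3(K,\mu_\ell)=0$.

The group $H^3(Y,\mathbb G_m)$ is torsion because $Y$ is regular, and by the above it has no $\ell$-torsion. Its $p$-torsion is a quotient of $H^2_{\text{ét}}(Y,\mathbb G_m/\mathbb G_m^p)$. This group vanishes, since a noetherian affine scheme of characteristic $p$ has étale $p$-cohomological dimension at most $1$ [SGA4, X, 5.1]. ∎

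**Proposition 4.7.** *Under the hypotheses of Lemma 4.6, let $x\in X(\mathbb A)^{\mathrm{Br}}$. Then $x$ lies over a point $y\in Y(K)$, and it lifts to $X'(\mathbb A)$ for some object $X'$ of $\mathcal M_y(K)$.*

*Proof.* The first assertion follows from Lemma 3.1.

Let $\beta\in H^1(K,\widehat M)$, with associated extension $1\to\mathbb G_m\to M_\beta\to M\to1$. By Lemma 4.6, the gerbe $\mathcal M$ lifts to an $M_\beta$-gerbe $\mathcal M_\beta$ over $Y$. The morphism $\mathcal M_\beta\to\mathcal M$ is a $\mathbb G_m$-gerbe, and it pulls back to a class $b_\beta\in\mathrm{Br}\,X$.

We may change $\mathcal M_\beta$, and with it $b_\beta$, by any element of $\mathrm{Br}\,K$. Since $x$ is orthogonal to $b_\beta$, we can arrange that $b_\beta(x_v)=0$ for all $v$. The image of each $x_v$ in $\mathcal M_y$ then lifts to $\mathcal M_{\beta,y}(K_v)$.

It follows that $[\mathcal M_y]\in Ш^2(K,M)$ comes from $Ш^2(K,M_\beta)$. On the other hand, $\beta$ maps to zero in $H^1(K,\widehat{M_\beta})$. If $\beta\in Ш^1(K,\widehat M)$, functoriality in Theorem 3.2(3) shows that $[\mathcal M_y]$ is orthogonal to $\beta$. Hence $[\mathcal M_y]=0$.

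Choose an object $X''$ of $\mathcal M_y(K)$, and let $\beta$ be arbitrary again. Let $c\in\mathrm{Br}\,K$ be the obstruction to lifting $X''$ to $\mathcal M_{\beta,y}$. Over $K_v$, the object $X''$ and the image of $x_v$ differ by the torsor $X''_{x_v}$. Therefore $[X''_{x_v}]\cup\beta=\pm c_v$, with a sign independent of $v$.

So $[X''_x]\in H^1(\mathbb A,M)$ is orthogonal to every $\beta$. By Theorem 3.2(4) it comes from $H^1(K,M)$. The corresponding twist $X'$ of $X''$ has trivial fibre over $x$. ∎

### 4.2 Stabilizers that cause no obstruction

Call an affine algebraic $\bar K$-group *harmless* if it has a smooth connected perfect normal subgroup with unipotent quotient.

**Lemma 4.8.** *Let $H$ be affine, connected and admissible, and apply Construction 4.5 to $\rho=\rho_n$. Then $H_2$ is harmless and is contained in $N_{\bar K}$.*

*Proof.* The inclusion holds because $G$ acts trivially on $L_n/N$.

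Write $H=H'B$ with $B\subset\mathcal B$, as in Definition 4.1. The perfect group $H'$ lies in $\rho(L_n)$ by Proposition 4.4(b). Put $\widetilde H=\mathcal D(\rho^{-1}H')$. The commutator map of the central extension $\rho^{-1}H'$ factors through $H'\times H'$, so $\widetilde H$ is smooth and connected. It maps onto $H'$, hence is perfect. It is $H$-stable and contained in $H_2$.

We have $H_1=\widetilde H\,\rho^{-1}(B)$. The group $H'$ acts on $H_1$ through conjugation by $\widetilde H$, so it acts trivially on $H_1/\widetilde H$. With $V$ as in Proposition 4.4(d), the group $B$ acts trivially on $\rho^{-1}(B)/(V\cap\rho^{-1}B)$. Thus $H_2\subset\widetilde H\,(V\cap\rho^{-1}B)$, and $H_2/\widetilde H$ is unipotent. ∎

**Proposition 4.9.** *Let $Z$ be a homogeneous space under $N$ with harmless geometric stabilizer $J$. Then $Z(K)$ is dense in $Z(\mathbb A^S)$.*

*Proof.* Let $\mathcal U\subset Z(\mathbb A^S)$ be open and non-empty. If $J=1$, then $\mathcal U$ contains a rational point by Proposition 4.4(a). It is enough to show that we can reach this case by steps of the following kind: replace $Z$ by a homogeneous space $Z'\to Z$ on which the preimage of $\mathcal U$ is non-empty.

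*Step 1: one can replace $J$ by $\mathcal DJ$.* Apply Construction 4.5 to the identity map of $N$. The group $M$ is a form of $J/\mathcal DJ$, so it is unipotent. By Lemma 3.3(2), the gerbe $\mathcal M$ has an object $Z'\to Z$ over $K$. By both parts of Lemma 3.3, there is $z\in\mathcal U$ such that $[Z'_z]$ comes from $H^1(K,M)$. This point lifts to a twist of $Z'$.

Repeating Step 1 proves the proposition for unipotent $J$. In general it reduces us to the case where $J$ is smooth, connected and perfect.

*Step 2: such a $J$ can be replaced by a unipotent group.* Take a point of $Z(K^s)$, and let $P$ be the quotient of its stabilizer by the $K^s$-unipotent radical. All points of $Z(K^s)$ are conjugate under $N(K^s)$, because the stabilizer is smooth. So this quotient defines a morphism of $K$-gerbes $[N\backslash Z]\to\mathcal P$, with $\mathcal P_{K^s}=BP$.

Let $\mu=\ker(P^{sc}\to P)$. By the functoriality in Theorem 3.4, $\mu$ descends to $K$, and the class of the $\mu$-gerbe $BP^{sc}\to BP$ is Galois invariant.

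Let $f:\mathcal P\to\mathrm{Spec}\,K$ be the structure map. Since $P$ is perfect, $R^1f_*\mu=0$. The Leray spectral sequence gives an exact sequence
$$H^2(\mathcal P,\mu)\to H^0(K,R^2f_*\mu)\to H^3(K,\mu)=0.$$
Hence there is a $\mu$-gerbe $\widetilde{\mathcal P}\to\mathcal P$ that becomes $BP^{sc}\to BP$ over $K^s$. Let $c\in H^2(\mathcal P,\mu)$ be its class.

Fix $z\in\mathcal U$. By Theorem 3.2(2) and (3.1), we may change $c$ by a constant class so that $c(z_v)=0$ for all $v\notin S$. The image of each $z_v$ in $\mathcal P$ then lifts to $\widetilde{\mathcal P}(K_v)$.

The map $P^{sc}\to P^\flat$ defines a morphism of gerbes $\widetilde{\mathcal P}\to\mathcal P^\flat$. It is an equivalence on $K^s$-points, hence on $K$-points by Galois descent. Since $\mathcal P^\flat$ has a $K$-point, so does $\widetilde{\mathcal P}$. Call it $\tilde\eta$.

We have $H^1(K_v,\mathrm{Aut}\,\tilde\eta)=1$, so all $K_v$-points of $\widetilde{\mathcal P}$ are isomorphic. The image $\eta\in\mathcal P(K)$ of $\tilde\eta$ is therefore isomorphic to the image of $z_v$ for every $v\notin S$.

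Put $Z'=Z\times_{\mathcal P,\eta}\mathrm{Spec}\,K$. It is homogeneous under $N$ with unipotent stabilizers. It is also a torsor over $Z$ under the smooth connected group $\mathrm{Aut}\,\eta$. Each $z_v$ lifts to $Z'$, and hence $z$ lifts to $Z'(\mathbb A^S)$. ∎

### 4.3 Proof of Theorem 1.1

Let $H$ be affine, connected and admissible. Write $\mathcal M_n\to Y$ for the gerbe attached to $\rho_n$. If $X_n$ is an object of $\mathcal M_n$ over a rational point of $Y$, then $N\backslash X_n$ is an $E$-torsor by Lemma 4.8. Let $\epsilon(X_n)\in H^1(K,A)$ be the image of its class.

**Lemma 4.10.** *Assume that $Ш(K,A)$ has finite exponent, and let $\mathcal U\subset X(\mathbb A^S)$ be compact and open. Suppose that for every $n$ there is an object $X_n$ as above such that $\epsilon(X_n)\in Ш(K,A)$ and some point of $X_n(\mathbb A^S)$ maps into $\mathcal U$. Then $\mathcal U$ contains a rational point.*

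*Proof.* Choose an open subgroup $\Omega\subset L_1(\mathbb A^S)$ that stabilizes $\mathcal U$. Its image $\Omega_E$ in $E(\mathbb A^S)$ is open. The group $E(\mathbb A^S)/(E(K)+\Omega_E)$ is finite, because tori have finite $S$-class numbers and $A(\mathbb A^S)$ is compact. Let $h$ be its exponent.

The $H^1$ of a torus has finite exponent. So some $m\ge1$ kills the preimage of $Ш(K,A)$ in $H^1(K,E)$. Take $n=mh$, and choose $x_n\in X_n(\mathbb A^S)$ above $\mathcal U$.

For $d\mid n$, let $X_d$ be the quotient of $X_n$ by $\ker(L_n\to L_d)$. It is homogeneous under $L_d$, with the same stabilizers inside $N$, and it maps equivariantly to $X$. Let $x_d$ be the image of $x_n$. The $E$-torsors $E_d=N\backslash X_d$ satisfy $[E_d]=(n/d)[E_n]$. In particular $E_h$ has a rational point. Let $e\in E_1(K)$ be its image.

The map $E_h\to E_1$ is equivariant for multiplication by $h$. So the image of $x_1$ in $E_1(\mathbb A^S)$ lies in
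$$e+hE(\mathbb A^S)\subset e+E(K)+\Omega_E.$$
Hence there is $\omega\in\Omega$ such that $\omega x_1$ lies on the fibre $Z$ of $X_1\to E_1$ over a rational point. The point $\omega x_1$ still maps into $\mathcal U$. By Lemma 4.8 and Proposition 4.9, some rational point of $Z$ maps into $\mathcal U$. ∎

The next lemma plays the role of the Weil restriction argument in [De, §4]. Its proof follows ideas of Stoll [Sto] and Harari–Stix [HS].

**Lemma 4.11.** *Let $X$ be a homogeneous space under $G$ with geometric stabilizer $H$. Suppose that some $x\in X(\mathbb A^S)$ lifts to a twist of every torsor over $X$ under a finite constant group. Then there is a $G$-equivariant torsor $Z\to X$ under a finite étale group such that $Z$ and all its twists are homogeneous with geometric stabilizer $H^0$.*

*Proof.* The Galois cover $G_{\bar K}/H^0\to X_{\bar K}$ is isomorphic to all its conjugates under $\mathrm{Aut}(\bar K/K)$. It therefore defines a quotient $\Pi$ of $\pi_1(X)$ and an exact sequence
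$$1\to H/H^0\to\Pi\xrightarrow{r}\Gamma\to1,\qquad\Gamma=\mathrm{Gal}(K^s/K).$$
Each $x_v$ gives a section $s_v:\Gamma_v\to\Pi$ over a decomposition group.

For a finite quotient $F$ of $\Pi$, consider the homomorphisms $\Gamma\to F$ whose restriction to $\Gamma_v$ is conjugate to $s_v$ for every $v\notin S$. By hypothesis there is at least one. By Chebotarev's theorem they all have the same kernel, so there are finitely many. Passing to the inverse limit gives a homomorphism $s:\Gamma\to\Pi$.

For every open normal subgroup $\Gamma'\subset\Gamma$, Chebotarev's theorem also gives $(rs)^{-1}(\Gamma')=\Gamma'$. Hence $rs$ is an automorphism of $\Gamma$, and $s(rs)^{-1}$ is a section of $r$.

This section descends $G_{\bar K}/H^0$ to a torsor $Z\to X$ under a form of $H/H^0$. The lift of the $G$-action to the étale cover $Z_{\bar K}$ is unique, so it is defined over $K$. The same holds for the twists of $Z$. ∎

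*Proof of Theorem 1.1.* Let $x\in X(\mathbb A)^{\text{ét},\mathrm{Br}}$. It lifts to the Brauer–Manin set of a twist of the torsor in Lemma 4.11. So it is enough to treat a connected admissible stabilizer $H$ and a point $x\in X(\mathbb A)^{\mathrm{Br}}$.

We will use only that $Ш(K,G^{ab})$ has finite exponent. This property passes to quotients and to isogenous abelian varieties.

The anti-affine part of $H$ is a semi-abelian subvariety of the central group $G^{ant}_{\bar K}$, so it does not depend on the base point. It is the closure of its prime-to-$p$ torsion, hence it descends to $K$. Dividing $G$ by it preserves $G^{sc}$ and admissibility. We may therefore assume that $H$ is affine.

For each $n$, Proposition 4.7 gives an object $X_n$ to which $x$ lifts. Since $X_n$ has an adelic point, $\epsilon(X_n)$ lies in $Ш(K,A)$. By Lemma 4.10, every compact open neighbourhood of the projection of $x$ contains a rational point. ∎

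## 5. Removing places

*Proof of Theorem 1.2.* The same two reductions apply, so we may assume that $H$ is affine and connected. By the assumption on $G$ and Proposition 4.4(b), each $\rho_n$ is surjective. Thus $Y=\mathrm{Spec}\,K$.

Let $x^S\in X(\mathbb A^S)^{\mathrm{Br}^S}$, and let $\mathcal U$ be a compact open neighbourhood of $x^S$. Complete $x^S$ arbitrarily to a point $x\in X(\mathbb A)$. Since $\mathrm{Br}\,K\to\bigoplus_{v\in S}\mathrm{Br}\,K_v$ is surjective,
$$x\text{ is orthogonal to every class that is constant on }X_{K_v}\text{ for all }v\in S.\tag{5.1}$$

Fix $n$, and let $M$ be the group attached to $\rho_n$. We check the hypothesis of Lemma 4.10.

For $\beta\in Ш^1(K,\widehat M)$ the extension $M_\beta$ splits over each $K_v$, so $b_\beta$ is constant on $X_{K_v}$. By (5.1), the first part of the proof of Proposition 4.7 applies. It gives an object $X'\to X$ of $\mathcal M_n(K)$. Put $\xi=[X'_x]\in H^1(\mathbb A,M)$.

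The map $L_n\to E\to A$ induces a homomorphism $\iota:M\to A$. The projection $X'\to N\backslash X'$ is equivariant for $M\to E$. So $\iota_*[X']\in H^1(X,A)$ is the constant class $\epsilon(X')$.

For $v\in S$, let $I_v$ be the kernel of $\iota_*:H^1(K_v,M)\to H^1(K_v,A)$. It is open because $A$ is smooth. By Lemma 3.3(1), there is an open subgroup $I^S\subset H^1(\mathbb A^S,M)$ such that every element of $\xi^S+I^S$ has the form $[X'_u]$ with $u\in\mathcal U$. Put $I=I^S\times\prod_{v\in S}I_v$.

Let $\beta\in H^1(K,\widehat M)$ annihilate $I$, and let $v\in S$. The character of $H^1(K_v,M)/I_v$ defined by $\beta$ extends to $H^1(K_v,A)$. By local duality for abelian varieties [Mi, III.7.8], this extension is given by an element of $\mathrm{Ext}^1_{K_v}(A,\mathbb G_m)$. By Theorem 3.2(1), $\beta_v$ is the pullback of that element along $\iota$. Since $\iota_*[X']$ is constant, $[X']\cup\beta$ is constant on $X_{K_v}$. By (5.1), $\xi$ is orthogonal to $\beta$.

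Thus the image of $\xi$ in the compact group $H^1(K,\widehat M)^*$ lies in the closure of the image of $I$. The image of $H^1(\mathbb A,M)$ is closed by Theorem 3.2(4). By the open mapping theorem, applied to $M^-(\mathbb A)$, the image of $I$ is an open subgroup of it, and hence is closed. Using Theorem 3.2(4) again, we find $\eta\in H^1(K,M)$ with $\eta-\xi\in I$.

Let $X_n$ be the twist of $X'$ by $-\eta$. It has an $\mathbb A^S$-point above $\mathcal U$, so $\epsilon(X_n)$ vanishes at all $v\notin S$. For $v\in S$ we have $\epsilon(X_n)_v=\iota_*(\xi_v-\eta_v)=0$. Lemma 4.10 now gives a rational point in $\mathcal U$. The reverse inclusion holds because $X(\mathbb A^S)^{\mathrm{Br}^S}$ is closed and contains $X(K)$. ∎

## 6. Necessity of the hypotheses

We prove Theorem 1.3. The examples are approximations to classifying spaces, in the manner of Godeaux and Serre.

Choose $\ell\in\{5,7\}$ different from $p$, and a central division $K$-algebra $D$ of degree $\ell$ that is non-split at every place of $S$. Put $J=\mathrm{SL}_1(D)$ and $q=p^2$. Let $\phi:J\to J^{(q)}$ be the relative Frobenius, and let $J_1\subset J_2=\ker\phi$ be the first two Frobenius kernels.

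The group $J^{(q)}$ is the norm-one group of an algebra of degree $\ell$ and class $q[D]$. So $J^{(q)}(K_S)$ is compact, and $J^{(q)}(K)$ is discrete and closed in $J^{(q)}(\mathbb A^S)$.

Put $\Lambda=J\times_{J^{(q)}}J$. It is the semidirect product of $J_2=J_2\times1$ with the diagonal copy of $J$.

Choose a representation $W$ of $J\times J$ that embeds it in $\mathrm{PGL}(W)$, and put $m=\dim W+2$. Let $V\subset\mathbb P(\mathrm{Hom}(W,K^m))$ be the open set of injective maps. Its complement has codimension $3$, so
$$H^0(V,\mathcal O)=K,\qquad H^1(V,\mathcal O)=0,\qquad\mathrm{Br}\,V=\mathrm{Br}\,K.$$
The last equality is purity for the Brauer group [Če].

The group $\mathrm{PGL}(W)$ acts freely on $V$. The commuting action of $\mathrm{SL}_m$ is transitive, with smooth connected stabilizers. For a subgroup $F\subset J\times J$, put $X_F=V/F$. It is a homogeneous space of $\mathrm{SL}_m$, whose stabilizer is an extension of $F$ by a smooth connected group. We have morphisms $X_{J_1}\to X_{J_2}\to X_\Lambda$.

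**Lemma 6.1.** *Every $b\in\mathrm{Br}\,X_{J_2}$ becomes constant on $X_{J_1}$.*

*Proof.* After subtracting a constant, we may assume that $b$ vanishes on $V$. Choose a section $s$ over $V$ of the $\mathbb G_m$-gerbe of $b$.

For a $K$-algebra $A'$, let $\widetilde J(A')$ be the group of pairs formed by an element $j\in J_2(A')$ and an isomorphism $j^*s\cong s$ over $V_{A'}$. For the universal $j$, these isomorphisms form a $\mathbb G_m$-torsor on $V\times J_2$ that is trivial on $V$. This torsor is trivial, because $J_2$ is infinitesimal and $H^1(V,\mathcal O)=0$. Since $H^0(V,\mathcal O)=K$, it follows that $\widetilde J$ is a central extension of $J_2$ by $\mathbb G_m$. A splitting over $J_1$ is a descent datum for $s$ to $X_{J_1}$, so it is enough to find one.

The Lie algebra $\mathfrak j$ of $J$ is a form of $\mathfrak{sl}_\ell$ with $\ell\ge5$. It is perfect and has no non-trivial central extension [vdK]. Hence $\mathrm{Lie}\,\widetilde J\to\mathfrak j$ has a Lie algebra section $\sigma$. This section is unique after any base change, so it is $J_2$-equivariant.

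The map $u\mapsto\sigma(u)^{[p]}-\sigma(u^{[p]})$ is then a $J_2$-invariant $p$-linear form on $\mathfrak j$. Equivalently, it is a linear form on $\mathfrak j^{(p)}$ invariant under the first Frobenius kernel of $J^{(p)}$. It therefore vanishes on $[\mathfrak j^{(p)},\mathfrak j^{(p)}]=\mathfrak j^{(p)}$. So $\sigma$ is a homomorphism of restricted Lie algebras, and it integrates to a splitting $J_1\to\widetilde J$. ∎

**Lemma 6.2.** *Every torsor over $X_\Lambda$ under a finite group scheme has a twist with a section. The same holds for torsors over $X_{J_2}$ under finite étale groups.*

*Proof.* Let $\Phi$ be the structure group. Twist the torsor so that it is trivial at the image of a rational point of $V$. Its pullback to $V$ extends to the projective space by purity [MB, Lemme 2]. It is then trivial, since projective space has trivial fundamental group scheme [No].

As $H^0(V,\mathcal O)=K$, the descent datum is a homomorphism $\Lambda\to\Phi$ in the first case, and $J_2\to\Phi$ in the second. In the second case it is trivial because $J_2$ is connected.

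In the first case, the kernel contains the smooth connected diagonal subgroup. Over $\bar K$, taking commutators with a maximal torus of the diagonal shows that the kernel contains $U_a\cap J_2$ for every root group $U_a$. These groups generate $J_2$. Indeed, by the big cell decomposition in $\mathrm{SL}_2$, the group they generate contains $a^\vee(1+uu')$ whenever $u^q=u'^q=0$, and hence contains $a^\vee(\mu_q)$. So the homomorphism is trivial. ∎

**Lemma 6.3.** *There is a point of $X_{J_1}(\mathbb A)$ whose image in $X_\Lambda(\mathbb A^S)$ is not in the closure of $X_\Lambda(K)$.*

*Proof.* Let $X^+=V\times^\Lambda(J\times J)$, a right $(J\times J)$-torsor over $X_\Lambda$. Define $\psi:X^+\to J^{(q)}$ by $\psi(u,g_1,g_2)=\phi(g_1^{-1}g_2)$. Since $J$ is simply connected, the rational, local and adelic points of $X_\Lambda$ all lift to $X^+$.

Fix a place $w\notin S$ that splits $D$. Then $\psi$ induces a map
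$$\theta:X_\Lambda(K_w)\to\phi(J(K_w))\backslash J^{(q)}(K_w)/\phi(J(K_w))=\mathrm{SL}_\ell(K_w^q)\backslash\mathrm{SL}_\ell(K_w)/\mathrm{SL}_\ell(K_w^q).$$

*Limits of rational points give countably many values of $\theta$.* Suppose that $x_i\in X_\Lambda(K)$ converge to $x\in X_\Lambda(\mathbb A^S)$. Choose rational lifts $x_i^+$. The map $X^+(\mathbb A^S)\to X_\Lambda(\mathbb A^S)$ is open and surjective. So there are $g_i\in(J\times J)(\mathbb A^S)$ such that $x_i^+g_i$ converges.

The quotient $J(K)\backslash J(\mathbb A)$ is compact, since $D$ is a division algebra. After changing the rational lifts and passing to a subsequence, we may assume that $g_i$ converges. Then $x_i^+$ converges to a lift $x^+$ of $x$. As $J^{(q)}(K)$ is closed in $J^{(q)}(\mathbb A^S)$, it contains $\psi(x^+)$. So $\theta(x_w)$ is represented by an element of the countable group $J^{(q)}(K)$.

*The points of $X_{J_1}(K_w)$ give uncountably many values.* Consider the map $V\times^{J_1}J\to X^+$ given by $(u,g)\mapsto(u,g,1)$. Its composite with $\psi$ factors as
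$$V\times^{J_1}J\to J^{(p)}\to J^{(q)},$$
where the second arrow is Frobenius. The fibres of the first arrow over $K_w$-points are twists of $V$ by $J_1$-torsors. They are isomorphic to $V$ by Hilbert 90, since $J_1$ acts through $\mathrm{GL}(W)$. Hence the values of $\theta$ include the double cosets of all elements of $\mathrm{SL}_\ell(k)$, where $k=K_w^p$.

Let $\partial$ be a non-zero derivation of $k$. The function $g\mapsto\det(\partial g)$ is invariant on both sides under $\mathrm{SL}_\ell(k^p)$. On a diagonal matrix with entries $a_i$ it equals $\prod_i\partial a_i/a_i$. Fix $a_3,\dots,a_\ell\notin k^p$. The function is then a non-constant polynomial in $\partial a_1/a_1$. This last quantity takes uncountably many values, because $k^\times/k^{\times p}$ is uncountable.

Now take an adelic point of $X_{J_1}$ whose component at $w$ gives a value of $\theta$ outside the countable set above. ∎

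*Proof of Theorem 1.3.* Let $x$ be the point given by Lemma 6.3. By Lemma 6.1, its images lie in the Brauer–Manin sets of $X_{J_2}$ and $X_\Lambda$. By Lemma 6.2, they lie in $X_{J_2}(\mathbb A)^{\text{ét},\mathrm{Br}}$ and $X_\Lambda(\mathbb A)^{\mathrm{fin},\mathrm{Br}}$. By Lemma 6.3, neither image is a limit of rational points outside $S$. This proves (1), with $X=X_\Lambda$.

For (2), take $X=X_{J_2}$. It is a torsor under $J/J_2=J^{(q)}$ over $X_{J\times1}$. So it is homogeneous under $\mathrm{SL}_m\times J^{(q)}$. Its stabilizers for this action are isomorphic to those of $\mathrm{SL}_m$ on $X_{J\times1}$, which are smooth and connected. ∎

## Appendix A: Central extensions of simply connected groups

**Lemma A.1.** *Let $P$ be a pseudo-reductive $K$-group such that $P^{sc}(K)$ is dense in $P^{sc}(\mathbb A^S)$. Let $1\to Z\to N_0\to P^{sc}\to1$ be a central extension, with $N_0$ smooth, connected, affine and perfect. Then $H^1(K,N_0)=1$, and $N_0(K)$ is dense in $N_0(\mathbb A^S)$.*

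*Proof.* Over $\bar K$, the map induced on the largest reductive quotients is a central isogeny onto a simply connected group. It is therefore an isomorphism, and $Z$ is unipotent. Let $T\subset N_0$ be a maximal torus and let $C\supset Z$ be its centralizer.

Let $F$ be either $K^s$ or a finite separable extension of some $K_v$ that splits $T$. The abstract group $P^{sc}(F)=P^\flat(F)$ is perfect, and the commutator morphism of $P^{sc}$ lifts to $N_0$. Hence
$$N_0(F)\to P^{sc}(F)\text{ is surjective.}\tag{A.1}$$

*Step 1: $C$ is commutative.* Take $F=K^s$. By (A.1), $N_0(F)$ is a central extension of $P^\flat(F)$ by $Z(F)$. The subgroup $C(F)$ maps into a maximal torus of $P^\flat$.

For simple roots $a,b$, the commutator of lifts of $a^\vee(s)$ and $b^\vee(u)$ is a bimultiplicative function of $s,u\in F^\times$. It is trivial when $s+u=1$, by Steinberg's relations in the universal central extension [St, Lemmas 37 and 39, Theorem 10]. So it factors through $K_2(F)$.

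The group $K_2(F)$ is $p$-divisible, because $K_2(F)/p$ embeds in $\Omega^2_F=0$ [BK, Theorem 2.1]. The group $Z(F)$ is killed by a power of $p$. So all these commutators are trivial, and the smooth group $C$ is commutative.

*Step 2: $\mathrm{Ext}^1_F(C,\mathbb G_m)=0$.* Let $O=U^-CU^+$ be the open cell of $N_0$ attached to a regular cocharacter of $T_F$. The groups $U^\pm$ are split unipotent [CGP, §2.1]. Put
$$V=\{(u,u')\in U^+\times U^-:\ uu'\in O\},$$
and let $h:V\to C$ be the $C$-component of $uu'$.

We first show that $h(V)$ generates $C$. Let $C'$ be the subgroup that it generates. The closure of $U^-C'U^+$ is stable under left multiplication by $U^-$ and by $U^+$. These two groups generate a normal subgroup with nilpotent quotient, so they generate the perfect group $N_0$. Hence $C'=C$.

Next we show that every unit on $V_{\bar F}$ is a constant times $\omega\circ h$, for a character $\omega$ of $C_{\bar F}$. The reductive quotient of $N_{0,\bar F}$ is simply connected. So its fundamental weights $\omega_i$ extend to functions $\Delta_i$ on $N_{0,\bar F}$ with $\Delta_i(u^-cu^+)=\omega_i(c)$. Their divisors are prime, and their union is the complement of $O$.

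Multiplication $N_0\times N_0\to N_0$ is a trivial fibration. So the pullback of $\mathrm{div}\,\Delta_i$ to $O\times O$ is prime or empty. By the semi-invariance of $\Delta_i$, the polynomial $\Delta_i(uu')$ on $U^+\times U^-$ is irreducible or constant. The description of the units follows.

Now let $\widetilde C$ be a commutative extension of $C_F$ by $\mathbb G_m$. As $\mathrm{Pic}\,V=0$, the map $h$ lifts to $\tilde h:V\to\widetilde C$ with $\tilde h(1,1)=1$. Over $\bar F$, choose a character $\chi$ of $\widetilde C$ that is the identity on $\mathbb G_m$. After multiplying $\chi$ by a character of $C$, we have $\chi\circ\tilde h=1$. The $F$-subgroup generated by $\tilde h(V)$ thus meets $\mathbb G_m$ trivially. It surjects onto $C$, so it splits the extension.

*Step 3: the arithmetic of $Z$.* Let $F$ be local as above. Step 2 and Theorem 3.2(1) give $H^1(F,C)=0$. By (A.1), the map $C(F)\to(C/Z)(F)$ is surjective. Hence $H^1(F,Z)=0$, and dually $H^1(F,\widehat Z)=0$.

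The group $Z$ has no non-trivial character over any field. Inflation–restriction therefore gives $H^1(K_v,\widehat Z)=0$ for all $v$. Thus $H^1(K_v,Z)=0$ for all $v$, and $H^1(\mathbb A,Z)=0$.

A separable field extension is a union of smooth algebras, and a non-zero smooth algebra has a point over the separable closure. So a cohomology class of $\widehat Z$ that vanishes over some separable extension also vanishes over the separable closure. This shows first that $H^1(K^s,\widehat Z)=0$. By the Hochschild–Serre spectral sequence, $H^2(K,\widehat Z)$ then injects into $H^2(K^s,\widehat Z)$. By the same remark, it injects into $H^2(K_v,\widehat Z)$ for every $v$.

In particular $Ш^2(K,\widehat Z)=0$, so $H^1(K,Z)=Ш^1(K,Z)=0$.

A continuous character of $Z(\mathbb A)$ that is trivial on $Z(K)$ has finite order. By Theorem 3.2(4) it comes from a class in $H^2(K,\widehat Z)$. If the character is also trivial on $Z(K_S)$, this class vanishes at the places of $S$, and so it is zero. Hence $Z(K)$ is dense in $Z(\mathbb A^S)$.

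*Step 4: conclusion.* Since $H^1(K,Z)$ and $H^1(K,P^{sc})$ are trivial, so is $H^1(K,N_0)$. The map $N_0\to P^{sc}$ is surjective on $K$-points and on $\mathbb A^S$-points. On the latter it is open, by the open mapping theorem. The closure of $N_0(K)$ contains $Z(\mathbb A^S)$ and has dense image in $P^{sc}(\mathbb A^S)$. It is therefore all of $N_0(\mathbb A^S)$. ∎
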